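\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\de\partial
\newcommand\vfi\varphi
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\renewcommand\S\Sigma
\renewcommand\L\Lambda
\newcommand\D{\mathfrak D}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\dv{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The critical case of the double curvature prescription problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
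\keywords{Prescribed curvature problem, conformal metric, infinite mass blow-up, trace inequality.}
\subjclass[2020]{35J25, 35B44, 53C18, 58J32}

\begin{document}

\begin{abstract}
We study conformal metrics with prescribed Gaussian curvature $K<0$ and geodesic curvature $h$ on a compact surface with boundary, when the maximum of $\D=h/\sqrt{|K|}$ is exactly $1$. This is the threshold at which the energy loses coercivity. We show that the problem is governed by the sign of
$$\sqrt{-\D''}-\de_\nu\log\sqrt{|K|}$$
at the maximum points. Suppose that the Euler characteristic is negative. If this quantity is positive at all such points, solutions exist, are a priori bounded and persist beyond the threshold. If it is negative at one of them, stable solutions of nearby problems blow up there with infinite area, and the critical problem may have no solution. The criterion extends to scalar and mean curvature in every dimension. We also answer a question of Battaglia and L\'opez-Soriano, by giving a necessary and sufficient condition for the optimal trace inequality and a correction term which makes it true on every surface.
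\end{abstract}

\maketitle

\section{Introduction}

Let $(\S,g)$ be a compact connected surface with boundary, with Gaussian curvature $K_g$, geodesic curvature $h_g$ and outer unit normal $\nu$. The conformal metric $e^ug$ has two given smooth functions $K,h$ as its curvatures exactly when
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u+2K_g=2Ke^u&\text{in }\S\\
\de_\nu u+2h_g=2he^\frac u2&\text{on }\de\S.
\end{array}\right.
\end{equation}
The study of \eqref{P} with two variable curvatures goes back to Cherrier \cite{cherrier}. On the disk, existence results are given in \cite{cr,ruiz,lrr1,lrr2} and a blow-up analysis in \cite{jlmr}. Surfaces with $\chi(\S)\le0$ are treated in \cite{lsmr,bls}, and hyperbolic metrics with constant boundary curvature in \cite{rupflin}.

Unless otherwise stated, we normalize $g$ within its conformal class so that $h_g=0$ and $K_g$ is constant (see \cite[Proposition 3.1]{lsmr}). We always assume $K<0$ on the whole of $\S$, boundary included. The solutions are then the critical points of
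$$\cI(u):=\int_\S\left(\frac{|\nabla u|^2}2+2K_gu+2|K|e^u\right)-4\int_{\de\S}he^\frac u2,$$
and we call a solution \emph{stable} if $\cI''(u)\ge0$. The two exponential terms compete. L\'opez-Soriano, Malchiodi and Ruiz \cite{lsmr} discovered that the outcome depends on
$$\D:=\frac h{\sqrt{|K|}}:\de\S\to\R.$$
They proved that $\cI$ has a minimizer if $\max\D<1$ and
\begin{equation}\label{H}\tag{H}
\text{either }K_g<0,\qquad\text{or }K_g\equiv0\text{ and }\int_{\de\S}h>0.
\end{equation}
A proof through a mean field formulation is given in \cite{bls}. If $\max\D>1$, the energy is unbounded from below.

The case $\max\D=1$ was left open, and it is the one in which blow-up with diverging area and length cannot be ruled out by the known arguments. By \cite[Theorem 1.4]{lsmr}, when $\chi(\S)\le0$ solutions with bounded Morse index can only blow up at points where $\D=1$ and $\D'=0$; here a prime denotes the derivative with respect to arc length. The min-max theorems in \cite{lsmr,lrr2}, and the one in \cite{cmr} in dimension three, assume that there are no such points.

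In this paper we determine what happens at this threshold. For $\D\le1$ we set
\begin{equation}\label{Lambda}
Z:=\{\D=1\},\qquad\lambda:=\de_\nu\log\sqrt{|K|},\qquad\L:=\sqrt{-\D''}-\lambda\quad\text{on }Z.
\end{equation}
The sign of $\L$ does not depend on the choice of $g$ in its conformal class. We make no assumption on the structure of $Z$, which may contain arcs or whole components of $\de\S$.

\begin{theorem}\label{thm:exist}
Assume \eqref{H}, $\D\le1$ and $\L>0$ on $Z$. Then $\cI$ attains its infimum, so that \eqref{P} has a solution. Moreover, there is $t_0>0$ such that:
\begin{enumerate}
\item the solutions with curvatures $K$ and $h-t$, $0\le t\le t_0$, form a compact subset of $C^2(\S)$;
\item there is a solution with curvatures $K$ and $h+t$ for every $|t|\le t_0$.
\end{enumerate}
\end{theorem}

If $Z\ne\emptyset$, part (2) gives solutions in the range $\max\D>1$. If $\de_\nu|K|<0$ on $\de\S$, the theorem applies even to $\D\equiv1$.

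The next result identifies the blow-up points, up to the case $\L=0$. The \emph{blow-up set} of a sequence $u_j$ consists of the limits of points $x_j$ such that $u_j(x_j)\to+\infty$ along a subsequence. No bound on the area or on the Morse index is assumed.

\begin{theorem}\label{thm:blowup}
Assume $\D\le1$.
\begin{enumerate}
\item On any surface, the blow-up set of a sequence of solutions with curvatures $K$ and $h_j\le h$ is contained in $\{p\in Z:\L(p)\le0\}$.
\item Assume \eqref{H} and let $p\in Z$ satisfy $\L(p)<0$. Then there are $t_j\downarrow0$ and stable solutions $u_j$ with curvatures $K$ and $h-t_j$ such that
$$u_j(p)\to+\infty,\qquad\int_\S e^{u_j}\to+\infty,\qquad\int_{\de\S}e^\frac{u_j}2\to+\infty.$$
\end{enumerate}
\end{theorem}

When $Z=\{p\}$, the solutions in (2) concentrate infinite mass at a single point. In contrast, the explicit examples in \cite[Section 2.2]{lsmr} blow up along a whole boundary component.

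The condition $\L>0$ is also sharp for existence.

\begin{theorem}\label{thm:nonexist}
Assume $\chi(\S)\le0$. There is a smooth $K<0$, with $\lambda>0$ on $\de\S$, with the following property. For every $p\in\de\S$ and every $0\le\omega<\lambda(p)$ there is a smooth $h>0$ such that
$$\D\le1,\qquad Z=\{p\},\qquad\D''(p)=-\omega^2,$$
and \eqref{P} has no solution.
\end{theorem}

The variational approach to \eqref{P} rests on the following inequality from \cite[Proposition 4.1]{bls} (compare \cite[Lemma 3.2]{lsmr}), where $\D_M:=\max|\D|$ and $\varepsilon>0$:
\begin{equation}\label{trace}
\frac{\left(\int_{\de\S}he^\frac u2\right)^2}{\int_\S|K|e^u}\le\frac{(\D_M+\varepsilon)^2}4\int_\S|\nabla u|^2+C_\varepsilon\qquad\forall\,u\in H^1(\S).
\end{equation}
Battaglia and L\'opez-Soriano showed that it may fail for $\varepsilon=0$. They asked when it holds with $\varepsilon=0$, and which correction is needed otherwise \cite[Remark 4.2]{bls}. Related sharp inequalities on the flat disk with constant curvatures were recently proved by Cai and Shouman \cite{cs}. We answer both questions in general. Below, $\overline u$ is the mean of $u$ on $\S$, $a_\pm:=\max\{\pm a,0\}$ and $0\cdot\infty:=0$.

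\begin{theorem}\label{thm:trace}
Let $g$ be any metric, not necessarily normalized, let $h\not\equiv0$, and set $\kappa:=h_g+\lambda$.
\begin{enumerate}
\item There is $C>0$ such that, for all $u\in H^1(\S)$,
$$\frac{\left(\int_{\de\S}he^\frac u2\right)^2}{\int_\S|K|e^u}\le\D_M^2\left(\frac14\int_\S|\nabla u|^2+\int_{\de\S}\kappa\,(u-\overline u)\right)+C.$$
\item Inequality \eqref{trace} holds with $\varepsilon=0$ if and only if
$$\int_{\de\S}\kappa_+\log\frac{\D_M}{\D_M-|\D|}<+\infty.$$
\item If $\chi(\S)\le0$, $g$ is normalized and $\D\le1$, then $\cI$ is bounded from below if and only if $\int_{\de\S}\lambda_+\log\frac1{1-\D}<+\infty$.
\end{enumerate}
\end{theorem}

For constant $K$ and $h$, the condition in (2) says that $h_g\le0$ everywhere on $\de\S$.

Finally, let $\S$ be a compact connected manifold of dimension $n\ge3$. We prescribe the scalar curvature $n(n-1)K<0$ and the mean curvature $h$ (the average of the principal curvatures) of $u^\frac4{n-2}g$. By \cite[Lemma 1.1]{escobar} we may assume that $h_g=0$ and that $K_g$ is positive, negative or identically zero. With $c_n:=\frac{n(n-2)}4$, $2^*:=\frac{2n}{n-2}$ and $2^\sharp:=\frac{2(n-1)}{n-2}$, the energy is
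$$\cI(u):=\int_\S\left(\frac{|\nabla u|^2}2+\frac{c_n}2K_gu^2+\frac{c_n}{2^*}|K||u|^{2^*}\right)-\frac{n-2}{2\cdot2^\sharp}\int_{\de\S}h|u|^{2^\sharp}.$$
Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{cmr} found a positive minimizer under \eqref{H} and $\max\D<1$. At the threshold, the relevant quantity is
\begin{equation}\label{Lambdan}
\L:=\tr\sqrt{-\nabla^2\D}-\lambda\qquad\text{on }Z,
\end{equation}
where $\nabla^2$ is the Hessian on $\de\S$. For $n=2$ this is \eqref{Lambda}.

\begin{theorem}\label{thm:higher}
Let $n\ge3$.
\begin{enumerate}
\item Theorem \ref{thm:exist} and Theorem \ref{thm:blowup}(1) hold, with $\L$ given by \eqref{Lambdan}.
\item If $K_g\le0$, Theorem \ref{thm:nonexist} holds with $\nabla^2\D(p)=-\omega^2$, where $\omega$ is any non-negative symmetric matrix such that $\tr\omega<\lambda(p)$.
\item Assume \eqref{H}, $\D\le1$ and $\L<0$ somewhere on $Z$. Then $\inf\cI=-\infty$, and there are $t_j\downarrow0$ and stable solutions with curvatures $K$ and $h-t_j$ whose volume and boundary area diverge.
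\end{enumerate}
\end{theorem}

We do not decide the case $\L=0$, and we do not address existence at the threshold when \eqref{H} fails.

Apart from Theorem \ref{thm:trace}, the proofs rely on the maximum principle. We solve the interior equation with Dirichlet data and regard the boundary condition as a nonlocal equation on $\de\S$. The main observation is that, where the conformal factor is large, this equation becomes local and of second order, with an explicit form. Sliding barriers then reveal the quantity $\L$. Its shape recalls Melin's condition in the lower bound for pseudodifferential operators \cite{melin}, although no result of that theory is used.

In Section 2 we reformulate the problem and prove the boundary expansion. Section 3 treats the case $\L>0$ and Section 4 the case $\L<0$, in every dimension. Section 5 contains the proof of Theorem \ref{thm:trace}.

\section{Boundary formulation and setting}

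In Sections 2--4 the dimension is $n\ge2$, $m:=n-1$ and $h_g=0$. We put $k:=\sqrt{|K|}$ and $W:=1-\D$. We use Fermi coordinates $(x,y)$, where $x\in\de\S$ and $y$ is the distance from $\de\S$. We fix a smooth function $d$, positive in the interior and equal to $y$ in a collar, and we let $d_0$ solve $\Delta d_0=-1$, $d_0|_{\de\S}=0$. We often use that a function $\vfi\ge0$ on $\de\S$ satisfies
\begin{equation}\label{glaeser}
|\nabla\vfi|^2\le C\|\vfi\|_{C^2}\,\vfi.
\end{equation}

We write conformal metrics as $\rho^{-2}g$, so that $u=-2\log\rho$ if $n=2$ and $u=\rho^{-\frac{n-2}2}$ if $n\ge3$. In all dimensions the problem reads
\begin{equation}\label{Prho}
\cK[\rho]:=\frac2n\rho\Delta\rho-|\nabla\rho|^2+K_g\rho^2=K,\qquad\cH[\rho]:=-\de_\nu\rho=h.
\end{equation}
A smooth $\rho>0$ is called a \emph{subsolution} if $\cK[\rho]<K$ on $\S$ and $\cH[\rho]<h$ on $\de\S$, and a \emph{supersolution} if both inequalities are reversed. In terms of $u$, which decreases with $\rho$, these are the usual strict notions.

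\begin{lemma}\label{lem:order}\
\begin{enumerate}
\item If $\cK[\rho_1]\ge K\ge\cK[\rho_2]$ in a compact region and $\rho_1\le\rho_2$ on its boundary, then $\rho_1\le\rho_2$ in the region.
\item A solution of \eqref{Prho} cannot touch a subsolution from below, nor a supersolution from above.
\item If a supersolution lies below a subsolution, there is a stable solution between them, which minimizes $\cI$ among the functions between them. The same holds for the boundary condition $\cH[\rho]-\eta\rho=h$, $\eta\in\R$, with the corresponding energy.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho_1/\rho_2$ has an interior maximum $c$, then $K\le\cK[\rho_1]\le c^2\cK[\rho_2]\le c^2K$ at that point, so $c\le1$. This gives (1). For (2), compare $\cK$ at an interior contact point and $\cH$ at a boundary one. Part (3) is the variational method of sub- and supersolutions applied to $u$ (see \cite[Section I.2.3]{struwe}). The minimizer in the order interval is a bounded weak solution, hence smooth. By (2) it lies strictly inside the interval, so it is stable.
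\end{proof}

\begin{lemma}\label{lem:sub}
Assume \eqref{H}. There are $t_1,S_0>0$ and a smooth $v$ such that $S+v$ is a subsolution for the curvatures $K$ and $h-t_1$ whenever $S\ge S_0$. Every solution with curvatures $K$ and $h-t$, $t\le t_1$, satisfies $\rho<S_0+v$.
\end{lemma}

\begin{proof}
If $K_g<0$, take $t_1=1$ and any $v$ with $-\de_\nu v<h-1$. If $K_g\equiv0$, take $t_1$ with $\int_{\de\S}(h-2t_1)>0$, and let $v$ have constant, necessarily negative, Laplacian and satisfy $-\de_\nu v=h-2t_1$. In both cases $\cK[S+v]\to-\infty$ uniformly as $S\to+\infty$. The last claim follows from Lemma \ref{lem:order}(2) with $S=\max(\rho-v)$.
\end{proof}

It is convenient to write $\rho=k\sigma$. Then, for some smooth function $q$,
\begin{gather}
F(\sigma):=1+\frac{\cK[k\sigma]}{k^2}=\frac2n\sigma\Delta\sigma-|\nabla\sigma|^2+1+\left(\frac4n-2\right)\sigma\nabla\log k\cdot\nabla\sigma+q\sigma^2,\label{F}\\
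\frac{\cH[k\sigma]}k=\de_y\sigma-\lambda\sigma.\nonumber
\end{gather}
Given a smooth $\vfi>0$ on $\de\S$, let $\tau_\vfi:=d+\chi(y)\vfi(x)$, where $\chi\ge0$ is a fixed cut-off function supported in the collar and equal to $1$ near $y=0$.

\begin{lemma}\label{lem:dir}
There is a unique smooth $\sigma_\vfi>0$ such that $F(\sigma_\vfi)=0$ and $\sigma_\vfi|_{\de\S}=\vfi$. There are $C,B_0,\tau_0>0$, depending on $\vfi$ only through a bound on $\|\vfi\|_{C^2}$, such that for $\tau=\tau_\vfi$ and $B\ge B_0$
$$F\left(\frac\tau{1+B\tau}\right)>0,\qquad\frac\tau{1+B\tau}\le\sigma_\vfi\le C\quad\text{on }\S,\qquad\sigma_\vfi\le\tau+B\tau^2\quad\text{on }\{\tau\le\tau_0\}.$$
\end{lemma}

\begin{proof}
By \eqref{glaeser} we have $\left||\nabla\tau|^2-1\right|\le C\tau$ on $\S$, and $\tau$ is bounded in $C^2$. For $\sigma=\tau/(1+B\tau)$ this gives
$$F(\sigma)\ge1-\frac{1+\frac4nB\tau}{(1+B\tau)^4}-C\sigma\ge1-\frac1{1+B\tau}-C\sigma=(B-C)\sigma,$$
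with $C$ independent of $B$. Next, $\cK[e^{Md_0}]\le e^{2Md_0}\left(K_g-\frac2nM\right)<0$ for large $M$, so a large multiple of $e^{Md_0}$ satisfies $\cK<K$ and exceeds $k\vfi$ on $\de\S$. These two barriers yield a solution of the Dirichlet problem and the bounds on $\S$. Uniqueness follows from Lemma \ref{lem:order}(1).

Finally, for $\sigma=\tau+B\tau^2$ we find
$$F(\sigma)\le\left(\frac4n-4\right)B\sigma+C(1+B\tau)\sigma.$$
This is negative on $\{\tau\le\tau_0\}$ if $\tau_0$ is small and $B$ is large. We also require $B\tau_0^2\ge\max\sigma_\vfi$, and apply Lemma \ref{lem:order}(1) in that region.
\end{proof}

\begin{remark}\label{rem:super}
Assume $\D\le1$ and $t>0$, and take for $\vfi$ a constant $s$. The function $\rho=k\tau_s/(1+B\tau_s)$ satisfies $\cK[\rho]>K$ and $\rho\le k/B$. On $\de\S$ we have $\rho\to0$ and $\cH[\rho]\to k$ as $s\to0$. Hence there are arbitrarily small supersolutions for the curvatures $K$ and $h-t$, also when $\cH[\rho]$ is replaced by $\cH[\rho]-\eta\rho$.
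\end{remark}

We define the Dirichlet-to-Neumann map
$$\cN(\vfi):=\frac{\cH[k\sigma_\vfi]}k.$$
Thus \eqref{Prho} is equivalent to $\cN(\vfi)=\D$, with $\vfi=\rho/k$ on $\de\S$. Lemma \ref{lem:order}(1) gives
\begin{equation}\label{touch}
\vfi_1\le\vfi_2\text{ on }\de\S,\quad\vfi_1(x)=\vfi_2(x)\qquad\Longrightarrow\qquad\cN(\vfi_1)(x)\le\cN(\vfi_2)(x).
\end{equation}
The following expansion is our main tool. Derivatives of functions on $\de\S$ are intrinsic.

\begin{proposition}\label{prop:exp}
Let $\vfi_j>0$ be smooth and bounded in $C^2(\de\S)$. Let $x_j\in\de\S$ be such that $e_j:=\vfi_j(x_j)\to0$ and $e_j\|\nabla^3\vfi_j\|_\infty\to0$. Then, at $x_j$,
\begin{equation}\label{exp}
\cN(\vfi_j)=1+\frac{\vfi_j}m\left(\Delta\vfi_j-\lambda\right)-\frac12|\nabla\vfi_j|^2+o(e_j).
\end{equation}
\end{proposition}

\begin{proof}
We use Fermi coordinates $z=(x,y)$, where $x$ are normal coordinates on $\de\S$ centered at $x_j$. Let $b_j:=\nabla\vfi_j(x_j)$. It suffices to argue along subsequences, so by \eqref{glaeser} we may assume
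$$\frac{|b_j|^2}{e_j}\to P,\qquad\nabla^2\vfi_j(x_j)\to A,\qquad\lambda(x_j)\to\lambda_0.$$
Define $v_j$ and $\psi_j$ by
$$v_j(z):=\frac{\sigma_{\vfi_j}(e_jz)}{e_j}=1+y+b_j\cdot x+e_j\psi_j(z).$$
Lemma \ref{lem:dir} gives $|\sigma_{\vfi_j}-\tau_{\vfi_j}|\le B_0\tau_{\vfi_j}^2$ near $x_j$. Hence, on any fixed half-ball and for large $j$,
\begin{equation}\label{growth}
|\psi_j(z)|\le C(1+|z|^2),
\end{equation}
with $C$ independent of the half-ball. The assumption on third derivatives gives $\psi_j(x,0)\to\frac12x\cdot Ax$ in $C^2_{\rm loc}$.

In particular, $v_j\to1+y$ locally uniformly. The function $\log v_j$ (if $n=2$) or $v_j^{-\frac{n-2}2}$ (if $n\ge3$) solves a linear elliptic equation with locally bounded right-hand side, and its boundary values are locally bounded in $C^2$. So $v_j\to1+y$ in $C^1_{\rm loc}$ up to the boundary, which means that $e_j\nabla\psi_j\to0$ locally uniformly.

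We now substitute in \eqref{F} and divide by $e_j$. The first order coefficients of $\Delta$ vanish at the origin, because $x$ are normal coordinates and $h_g=0$. Since also $b_j\to0$ and $e_j|\nabla\psi_j|^2=o(1)|\nabla\psi_j|$, we obtain locally uniformly
$$\frac2nv_j\,g^{ab}(e_jz)\,\de_{ab}\psi_j-2\de_y\psi_j=P+\left(\frac4n-2\right)\lambda_0(1+y)+o(1)(1+|\nabla\psi_j|).$$
By \eqref{growth} and the $W^{2,r}$ estimates up to the boundary, a subsequence of $\psi_j$ converges in $C^1_{\rm loc}(\overline{\R^n_+})$. The limit $\psi$ has at most quadratic growth and solves
$$L\psi:=(1+y)\Delta\psi-n\de_y\psi=\frac n2P-(n-2)\lambda_0(1+y),\qquad\psi(x,0)=\frac12x\cdot Ax.$$
One solution is
\begin{equation}\label{psi}
\frac12x\cdot Ax+\frac{\tr A+(n-2)\lambda_0}{2m}\left(2y+y^2\right)-\frac P2y.
\end{equation}
It is the only one with at most quadratic growth. Indeed, for $T:=|x|^2+3(1+y)^2$ one computes
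$$L\,T^\frac54\le\frac52\left(\frac32-2m\right)(1+y)\,T^\frac14<0.$$
By the maximum principle, the difference of two such solutions is bounded by $\delta T^{5/4}$ for every $\delta>0$.

Hence $\psi$ is given by \eqref{psi}, and
$$\frac{\cN(\vfi_j)(x_j)-1}{e_j}=\de_y\psi_j(0)-\lambda(x_j)\to\frac{\tr A+(n-2)\lambda_0}m-\frac P2-\lambda_0=\frac{\tr A-\lambda_0}m-\frac P2.$$
This is \eqref{exp}.
\end{proof}

\begin{remark}
For $n=2$ and constant $K$, the right-hand side of \eqref{exp} is the expansion of the curvature of the graph $y=\vfi(x)$ in the hyperbolic half-plane. It is familiar, in terms of the Schwarzian derivative, from two-dimensional gravity \cite{msy}.

The role of $\lambda$ can be seen in an exact model. On the flat half-plane take $k=e^{-\lambda y}$, with $\lambda>0$ constant. For $s,c>0$, the function $\sigma=s+c(x^2+y^2)+\sqrt{1+4cs}\,y$ solves the problem with
$$\D=\sqrt{1+4cs}-\lambda s-\lambda cx^2.$$
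It blows up at the origin as $s\to0$. We have $\max\D<1$ for small $s$ if $2c<\lambda$, that is $\sqrt{-\D''}<\lambda$, and $\max\D>1$ for small $s$ if $2c>\lambda$.
\end{remark}

\section{The case $\L>0$}

In this section we assume $\D\le1$. The results follow from a local a priori estimate, which holds on any manifold.

\begin{proposition}\label{prop:apriori}
Let $p\in\de\S$ satisfy either $\D(p)<1$, or $\D(p)=1$ and $\L(p)>0$. Then there is $\eta>0$ such that every smooth $\vfi>0$ with $\cN(\vfi)\le\D+\eta\vfi$ on $\de\S$ satisfies $\vfi\ge\eta$ in $B_\eta(p)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\eta_j\to0$, $p_j\to p$ and $\vfi_j>0$ such that $\cN(\vfi_j)\le\D+\eta_j\vfi_j$ and $\vfi_j(p_j)\to0$.

\emph{Step 1: rescaling.} We select the centers by an Ekeland-type argument, as is done in \cite{lsmr}. Let $a_j:=\vfi_j(p_j)^{1/4}$, and let $x_j$ minimize $\sqrt{\vfi_j}+a_j\dist(\cdot,p_j)$. Then $x_j\to p$ and $s_j:=\vfi_j(x_j)\to0$. Moreover $\sqrt{\vfi_j}\ge\sqrt{s_j}-a_j\dist(\cdot,x_j)$. In normal coordinates at $x_j$, with converging frames, set
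$$f_j(\xi):=\frac{\vfi_j(\sqrt{s_j}\,\xi)}{s_j},\qquad W_j(\xi):=\frac{W(\sqrt{s_j}\,\xi)}{s_j},\qquad\xi\in\R^m.$$
We have $f_j(0)=1$, and $f_j\ge1-o(1)$ on compact sets.

\emph{Step 2: touching from below.} Let $G\in C^\infty(\R^m)$ tend to $-\infty$ at infinity. We claim that, along a subsequence, there are $\xi_j\to\overline\xi$ and a number $\theta\le1-G(0)$ such that $f:=\theta+G(\overline\xi)\ge1$ and
\begin{equation}\label{visc}
\frac fm\left(\Delta G(\overline\xi)-\lambda(p)\right)-\frac12|\nabla G(\overline\xi)|^2+\limsup_jW_j(\xi_j)\le0.
\end{equation}
Choose $R_0$ such that $G<G(0)-1$ outside $B_{R_0}$. Let $\theta_j$ be the minimum of $f_j-G$ on $\overline{B_{2R_0}}$, attained at $\xi_j$. The numbers $\theta_j$ are bounded, and $\theta_j\le1-G(0)$. So $\theta_j+G<0$ outside $B_{R_0}$, whereas $\theta_j+G(\xi_j)=f_j(\xi_j)\ge1-o(1)$. We may assume $\theta_j\to\theta$ and $\xi_j\to\overline\xi$.

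Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,+\infty)$. With $\delta_j:=\min\vfi_j\le s_j$, define
$$\widetilde\vfi_j(\sqrt{s_j}\,\xi):=\delta_j+\beta\big(\theta_j+G(\xi)\big)\Big(s_j\big(\theta_j+G(\xi)\big)-\delta_j\Big)\qquad\text{for }\xi\in B_{2R_0},$$
and $\widetilde\vfi_j:=\delta_j$ elsewhere. This is a convex combination of two functions lying below $\vfi_j$. Hence $0<\widetilde\vfi_j\le\vfi_j$, with equality at $\sqrt{s_j}\,\xi_j$. Furthermore $\|\widetilde\vfi_j\|_{C^2}\le C$ and $\|\nabla^3\widetilde\vfi_j\|_\infty\le Cs_j^{-1/2}$. By \eqref{touch}, at the contact point,
$$\cN(\widetilde\vfi_j)\le\cN(\vfi_j)\le1-s_jW_j(\xi_j)+o(s_j).$$
Proposition \ref{prop:exp} now gives \eqref{visc}.

\emph{Step 3: the limit potential.} We apply Step 2 with $G=-|\xi|^2$ and find that $W_j(\xi_j)$ is bounded. In particular $\D(p)=1$, and so $\L(p)>0$. By \eqref{glaeser}, $\sqrt W$ is Lipschitz. Hence $W_j(0)$ and $\nabla W_j(0)$ are bounded, and a subsequence of $W_j$ converges locally uniformly to a polynomial $Q\ge0$ of degree at most two. Its Hessian is $\Omega^2$, where $\Omega:=\sqrt{-\nabla^2\D(p)}$. Such a polynomial attains its minimum at some $\xi_0$, and therefore
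$$Q(\xi)\ge\frac12|\Omega\zeta|^2,\qquad\zeta:=\xi-\xi_0.$$

\emph{Step 4: conclusion.} Set
$$\mu:=\frac{\L(p)}m>0,\qquad\Theta:=1+|\xi_0|^2,\qquad\gamma_0:=\min\left\{1,\frac\mu{4\Theta}\right\},\qquad\gamma_1:=\|\Omega\|+2.$$
Given $R\ge1+|\xi_0|$ and $\delta\in(0,1)$, take a smooth $\gamma:[0,+\infty)\to[\gamma_0,\gamma_1]$ such that
$$\gamma=\gamma_0\ \text{on }[0,R],\qquad\gamma(r)=\gamma_1\ \text{for large }r,\qquad r|\gamma'|+r^2|\gamma''|\le\delta.$$
A slowly varying function of $\log r$ will do. We apply Step 2 with
$$G(\xi):=\frac12\zeta\cdot\Omega\zeta-\frac12\gamma(|\zeta|)|\zeta|^2.$$
Then $\theta\le\Theta$. By \eqref{visc}, at the point $\overline\xi$,
$$E:=\frac fm(\Delta G-\lambda(p))-\frac12|\nabla G|^2+\frac12|\Omega\zeta|^2\le0.$$
If we disregard the derivatives of $\gamma$, then $\Delta G=\tr\Omega-m\gamma$ and $\nabla G=(\Omega-\gamma)\zeta$. Moreover
$$\frac12|\Omega\zeta|^2-\frac12|(\Omega-\gamma)\zeta|^2=2\gamma G+\frac{\gamma^2}2|\zeta|^2=2\gamma(f-\theta)+\frac{\gamma^2}2|\zeta|^2.$$
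Thus
$$E=(\mu+\gamma)f-2\gamma\theta+\frac{\gamma^2}2|\zeta|^2+\mathcal R,$$
where $\mathcal R$ collects the terms containing $\gamma'$ or $\gamma''$.

If $|\zeta|\le R$, then $\mathcal R=0$ and $E\ge\mu-2\gamma_0\Theta>0$. If $|\zeta|>R$, we use $1\le f\le\Theta+\|\Omega\||\zeta|^2$ to get $|\mathcal R|\le C\delta|\zeta|^2$, with $C$ independent of $R$ and $\delta$. In this case
$$E\ge\left(\frac{\gamma_0^2}2-C\delta\right)|\zeta|^2-2\gamma_1\Theta,$$
which is positive if $\delta$ is small and $R$ is large. Both cases contradict $E\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}(1), for $n\ge2$]
The boundary values $\vfi_j=\rho_j/k$ satisfy $\cN(\vfi_j)\le\D$. Comparison with small constant data in Lemma \ref{lem:dir} gives $\rho_j\ge kd/(1+Bd)$, so there are no interior blow-up points.

Let $p$ be as in Proposition \ref{prop:apriori}, so that $\vfi_j\ge\eta$ in $B_\eta(p)$. Then $\vfi_j$ lies above a positive function which is bounded in $C^2$ uniformly in $j$ and is at least $\eta$ in $B_{\eta/2}(p)$. By Lemmas \ref{lem:order}(1) and \ref{lem:dir}, $\rho_j$ is bounded away from zero in a neighborhood of $p$ in $\S$. So $p$ is not a blow-up point.
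\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}, for $n\ge2$]
By Proposition \ref{prop:apriori} and a covering argument, there is $\eta>0$ such that
\begin{equation}\label{global}
\cN(\vfi)\le\D+\eta\vfi\quad\text{on }\de\S\qquad\Longrightarrow\qquad\vfi\ge\eta\quad\text{on }\de\S.
\end{equation}
Together with Lemmas \ref{lem:sub} and \ref{lem:dir}, this shows that the solutions with curvatures $K$ and $h-t$, $0\le t\le t_1$, satisfy $1/C\le\rho\le C$. Elliptic regularity gives (1).

Let $\cI_t$ be the energy associated with $h-t$. Fix a smooth function $u$, positive if $n\ge3$. For $0<t\le t_1$ it lies between a supersolution and a subsolution, by Remark \ref{rem:super} and Lemma \ref{lem:sub}. So Lemma \ref{lem:order}(3) provides a solution $u_t$ such that
\begin{equation}\label{below}
\cI_t(u_t)\le\cI_t(u).
\end{equation}
By (1), a sequence $u_t$ with $t\to0$ converges to a solution $u_0$ of the original problem, and $\cI(u_0)\le\cI(u)$. The minimum of $\cI$ on the compact set of solutions is therefore at most $\cI(u)$ for all such $u$. By density it is the infimum of $\cI$ on $H^1(\S)$; for $n\ge3$ we also use $\cI(u)=\cI(|u|)$.

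To prove (2), let $t_0:=\min\left\{t_1,\frac13\eta^2\min k\right\}$. By Remark \ref{rem:super} and Lemmas \ref{lem:sub} and \ref{lem:order}(3), there is $\rho$ with
$$\cK[\rho]=K,\qquad\cH[\rho]-\eta\rho=h-t_0.$$
Then \eqref{global} applies to $\vfi=\rho/k$. It gives $\cH[\rho]\ge h-t_0+\eta^2k\ge h+2t_0$. Hence, for small $a>0$, the function $(1-a)\rho$ is a supersolution for the curvatures $K$ and $h+t$ whenever $t\le t_0$. We conclude by Lemmas \ref{lem:sub} and \ref{lem:order}(3).
\end{proof}

This also proves Theorem \ref{thm:higher}(1).

\section{The case $\L<0$}

At a point where $\L<0$, the expansion \eqref{exp} produces local subsolutions of arbitrarily small size.

\begin{lemma}\label{lem:local}
Assume $\D\le1$, $p\in Z$ and $\L(p)<0$. There are $c,s_1>0$ and a smooth $G\ge0$ on $\de\S$, vanishing only at $p$, such that for all $\theta>0$
$$\cN(\theta+G)\le\D-c(\theta+G)\qquad\text{at every point where }\theta+G\le s_1.$$
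\end{lemma}

\begin{proof}
Let $\Omega:=\sqrt{-\nabla^2\D(p)}+a\,\mathrm{Id}$, with $a>0$ so small that $\tr\Omega<\lambda(p)$. Take $G$ equal to $\frac12x\cdot\Omega x$ in normal coordinates near $p$, and positive elsewhere. Near $p$ we have $\frac12|\nabla G|^2\ge W$ and $\Delta G-\lambda\le-2mc$ for some $c>0$. If $e_j=\theta_j+G(x_j)\to0$, then $x_j\to p$, and Proposition \ref{prop:exp} gives
$$\cN(\theta_j+G)(x_j)\le\D(x_j)-2ce_j+o(e_j).$$
The claim follows by contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nonexist} and \ref{thm:higher}(2)]
We define
$$K:=\cK[d_0]=-\frac2nd_0-|\nabla d_0|^2+K_gd_0^2.$$
This function is negative, by Hopf's lemma and $K_g\le0$. On $\de\S$ we have $k=\de_yd_0$ and $\de_y^2d_0=\Delta d_0=-1$. Hence $\de_yK=\frac{2m}nk$, that is $\lambda=\frac m{nk}>0$.

Given $p$ and $\omega$, choose a smooth $W_0\ge0$ on $\de\S$, vanishing only at $p$, with $\nabla^2W_0(p)=\omega^2$. Let $G$ and $s_1$ be given by Lemma \ref{lem:local} for the function $1-W_0$. For $0<\delta<\frac12$ we set
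$$\D:=1-\frac{\delta W_0}{\delta+W_0},\qquad h:=k\D.$$
Then $Z=\{p\}$, $\nabla^2\D(p)=-\omega^2$, $\D>1-\delta$ and $\D\ge1-W_0$.

Assume that \eqref{Prho} has a solution $\rho$. The functions $\rho_s:=(1-\delta)(d_0+s)$ satisfy
$$\cH[\rho_s]=(1-\delta)k<h,\qquad\cK[\rho_s]\le(1-\delta)^2\left(K-\frac2ns\right).$$
They are therefore subsolutions for all $s\ge C_1\delta$, where $C_1$ depends only on $n$ and $K$. Decreasing $s$ and using Lemma \ref{lem:order}(2), we get $\rho\le\rho_{C_1\delta}$. So, if $\delta$ is small, $\vfi:=\rho/k\le s_1$ on $\de\S$.

Now let $\theta:=\max(\vfi-G)\ge\vfi(p)>0$. At a maximum point we have $\theta+G=\vfi\le s_1$. There, \eqref{touch} and Lemma \ref{lem:local} give
$$\D=\cN(\vfi)\le\cN(\theta+G)<1-W_0\le\D,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}(3)]
Let $G$ be as in Lemma \ref{lem:local}. For $0<\theta\le1$ set $u_\theta:=(k\sigma_{\theta+G})^{-\frac{n-2}2}$. Since $K<0$, the function $u_\theta$ is a positive strict supersolution of the linearized interior equation. The linearized Dirichlet problem is thus invertible, and $u_\theta$ depends smoothly on $\theta$. As $u_\theta$ solves the interior equation,
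$$\frac{\mathrm d}{\mathrm d\theta}\cI(u_\theta)=\frac{(n-2)^2}4\int_{\de\S}k^{1-m}\,\frac{\D-\cN(\theta+G)}{(\theta+G)^{m+1}}.$$
On $\{\theta+G\ge s_1\}$ the integrand is bounded uniformly in $\theta$, by Lemma \ref{lem:dir} and local elliptic estimates. On the rest of $\de\S$ we use Lemma \ref{lem:local} and $G\le C\dist(\cdot,p)^2$. For small $\theta$ we get
$$\frac{\mathrm d}{\mathrm d\theta}\cI(u_\theta)\ge c\int_{\{\theta+G\le s_1\}}(\theta+G)^{-m}-C\ge c'\theta^{-\frac m2}-C.$$
Since $m\ge2$, it follows that $\cI(u_\theta)\to-\infty$ as $\theta\to0$.

The construction leading to \eqref{below} does not use the sign of $\L$. It gives $t_j\downarrow0$ and stable solutions $u_j$ with $\cI_{t_j}(u_j)\to-\infty$. From the definition of the energy, and from $\cI'_{t_j}(u_j)u_j=0$, we obtain respectively
$$\cI_{t_j}(u_j)\ge-C-C\int_{\de\S}u_j^{2^\sharp},\qquad\cI_{t_j}(u_j)=\cI_{t_j}(u_j)-\frac1{2^\sharp}\cI'_{t_j}(u_j)u_j\ge-C-C\int_\S u_j^{2^*}.$$
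So the boundary area and the volume diverge.
\end{proof}

On surfaces the energy may stay bounded from below, as Theorem \ref{thm:trace}(3) shows. We therefore construct a global subsolution concentrated at $p$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}(2)]
Let $\omega:=\sqrt{-\D''(p)}$ and $\lambda_0:=\lambda(p)$, so that $\lambda_0>\omega\ge0$. Fix $\gamma_0$ with $\omega<2\gamma_0<\lambda_0$. Write $K_g=-c^2$. Since $\de\S$ is geodesic, near $p$ there are isothermal coordinates $z=(x,y)$, $y\ge0$, centered at $p$, in which
$$g=\frac{\mathrm dx^2+\mathrm dy^2}{\cos^2(cy)}.$$
We use them in this proof, and denote by $\Delta_0$ the flat Laplacian. For small $s>0$ we glue three functions. The outer one is $\rho_3:=S_0+v$, from Lemma \ref{lem:sub}.

\emph{Step 1: the intermediate function.} Let $\beta:=\lambda_0/4$, and fix $L>0$ with $\Delta_0\log k\le2L$ near $p$. Choose $0<r_0\le\beta/L$ so small that $\lambda\ge3\beta$ and $W\le C_0x^2$ for $|x|\le r_0$. Take $M>\max\{1,\gamma_0,C_0/\beta\}$ with $Mr_0^2\min k>\max\rho_3$. On the half-disk $|z|\le r_0$ define
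$$\rho_2:=\frac{k\,e^w\sigma_0}{\cos(cy)},\qquad w:=\beta y-Ly^2\ge0,\qquad\sigma_0:=2s+M|z|^2+\sqrt{1+8Ms}\,y.$$
Then $\rho_2>\rho_3$ on $|z|=r_0$. Since $\rho_2^{-2}g=(ke^w\sigma_0)^{-2}|\mathrm dz|^2$ and $\sigma_0^2\Delta_0\log\sigma_0=-1$,
$$\cK[\rho_2]=k^2e^{2w}\left(-1+\sigma_0^2(\Delta_0\log k-2L)\right)\le K.$$
At boundary points with $x^2\ge4s/\beta$,
\begin{equation}\label{rho2}
\begin{split}
\frac{\cH[\rho_2]}k&=\sqrt{1+8Ms}+(\beta-\lambda)(2s+Mx^2)\\
&<1+4Ms-2\beta Mx^2\le1-\beta Mx^2\le\D.
\end{split}
\end{equation}

\emph{Step 2: the inner function.} Take a smooth even $\gamma:\R\to[\gamma_0,2M]$ such that
$$\gamma=\gamma_0\ \text{for }|\xi|\le R,\qquad\gamma=2M\ \text{for }|\xi|\ge R_1,\qquad|\xi\gamma'|+\xi^2|\gamma''|\le\delta.$$
Here $R\ge\max\{1,2/\sqrt\beta\}$ and $\delta\in(0,1)$ are chosen below, and $R_1>R$ depends on them. For $f(\xi):=1+\gamma(\xi)\xi^2$ we have
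$$E(\xi):=f(f''-\lambda_0)-\frac{f'^2}2+\frac{\omega^2}2\xi^2=2\gamma-\lambda_0-\left(\lambda_0\gamma-\frac{\omega^2}2\right)\xi^2+\mathcal R.$$
The error $\mathcal R$ vanishes for $|\xi|\le R$, and $|\mathcal R|\le C\delta\xi^2$ elsewhere, with $C$ independent of $R$ and $\delta$. Since $2\gamma_0<\lambda_0$ and $\lambda_0\gamma_0>\omega^2/2$, we can fix $R$ large and $\delta$ small so that $E<0$ on $\R$.

Let $\vfi_*$ be a smooth function on $\de\S$, equal to $2Mx^2$ for $|x|\le r_0$ and larger than $\rho_3/k$ elsewhere. Define $\vfi:=sf(x/\sqrt s)$ for $|x|\le r_0$, and $\vfi:=s+\vfi_*$ elsewhere. For small $s$ this function is smooth and bounded in $C^2$, with third derivative $O(s^{-1/2})$. Set $\rho_1:=k\sigma_\vfi$. By Proposition \ref{prop:exp}, for small $s$,
\begin{equation}\label{rho1}
\frac{\cH[\rho_1]}k-\D=s\left(E\left(\frac x{\sqrt s}\right)+o(1)\right)<0\qquad\text{uniformly for }|x|\le R_1\sqrt s.
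\end{equation}

\emph{Step 3: gluing.} Consider $\min\{\rho_1,\rho_2,\rho_3\}$, where $\rho_2$ is omitted outside the half-disk. At a boundary point where $\rho_1$ attains the minimum, we have $|x|\le r_0$ and $\gamma x^2\le s+Mx^2$. This forces $|x|\le R_1\sqrt s$, so \eqref{rho1} applies. At a boundary point where $\rho_2$ attains the minimum, we have $\gamma x^2\ge s+Mx^2$. This forces $|x|>R\sqrt s$, so \eqref{rho2} applies.

Thus $\cK[\rho_i]\le K$ everywhere, and $\cH[\rho_i]<h$ wherever $\rho_i$ attains the minimum. After multiplying the three functions by $1+a$, with $a\in(0,1)$ small, all these inequalities are strict.

We now take the regularized maximum of the functions $-2\log((1+a)\rho_i)$ (see \cite[Lemma I.5.18]{demailly}). As a function of its arguments it is smooth and convex, with non-negative partial derivatives of sum one. It is not smaller than the maximum, it is arbitrarily close to it, and it depends only on the arguments that are close to the maximum. Hence the strict inequalities are preserved. We obtain a subsolution $\overline\rho_s$ such that $\overline\rho_s\le2\rho_2$ on the half-disk.

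\emph{Step 4: conclusion.} For small $t>0$, depending on $s$, the function $\overline\rho_s$ is also a subsolution for $h-t$. By Remark \ref{rem:super} and Lemma \ref{lem:order}(3) there is a stable solution $\rho\le\overline\rho_s$ with curvatures $K$ and $h-t$. On the half-disk it satisfies
$$e^\frac u2=\frac1\rho\ge\frac1{C(s+x^2+y)}.$$
So $u(p)$, the area and the length all diverge as $s\to0$.
\end{proof}

\section{The optimal trace inequality}

Here $n=2$ and $g$ is arbitrary. By density it is enough to consider Lipschitz functions $u$. As in \cite{lsmr,bls}, we start from the divergence theorem for a vector field extending $\nu$, but we keep all the terms and complete the square.

Fix a smooth vector field $X$ with $|X|\le1$ and $X=-\nabla y$ in a collar. Set
$$a:=\dv X+X\cdot\nabla\log k,\qquad w:=ke^\frac u2,\qquad v:=2\log w,\qquad Y:=\nabla u-2(w-a)X.$$
On $\de\S$ we have $X=\nu$ and $a=\kappa$. Define
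$$\cJ(u):=\frac12\int_\S|\nabla u|^2+2\int_\S w^2-4\int_{\de\S}w,\qquad S:=\frac12\int_\S|Y|^2+2\int_\S(1-|X|^2)(w-a)^2.$$
Since $\dv(wX)=aw+\frac12wX\cdot\nabla u$, expanding the squares gives
\begin{equation}\label{square}
\cJ(u)=S-2\int_\S a^2-2\int_\S aX\cdot\nabla u.
\end{equation}

\begin{lemma}\label{lem:S}
There is $C>0$, independent of $u$, such that
\begin{gather}
\|\nabla v_-\|_{L^2(\S)}+\int_\S(d\,w+v_+)\le C(1+\sqrt S),\label{S1}\\
\left|\cJ(u)+2\int_{\de\S}\kappa\,(u-\overline u)-S\right|\le C(1+\sqrt S).\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\nabla v=Y+2(w-a)X+2\nabla\log k$. On $\{w<1\}$ this gives $|\nabla v|\le|Y|+C$, which bounds $\nabla v_-$. It also gives
$$2w=X\cdot\nabla v-X\cdot Y+2(1-|X|^2)(w-a)+2a-2X\cdot\nabla\log k.$$
We multiply by $d$ and integrate over $\{w>1\}$. Since $d$ vanishes on $\de\S$,
$$2\int_{\{w>1\}}d\,w\le-\int_\S\dv(d\,X)\,v_++C(1+\sqrt S)\le C\int_\S v_++C(1+\sqrt S).$$
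On the other hand, for every $\delta>0$,
$$v_+\le2(\log(d\,w))_++2|\log d|\le\delta\,d\,w+C_\delta+2|\log d|.$$
Choosing $\delta$ small we obtain \eqref{S1}.

Let $\psi$ have constant Laplacian and satisfy $\de_\nu\psi=\kappa$. Then $\int_\S\nabla\psi\cdot\nabla u=\int_{\de\S}\kappa(u-\overline u)$. The field $V:=aX-\nabla\psi$ satisfies $V\cdot X=0$ on $\de\S$, so $|V\cdot X|\le Cd$. By \eqref{S1},
$$\left|\int_\S V\cdot\nabla u\right|=\left|\int_\S V\cdot Y+2\int_\S(w-a)\,V\cdot X\right|\le C(1+\sqrt S).$$
Together with \eqref{square}, this gives \eqref{S2}.
\end{proof}

\begin{proposition}\label{prop:szego}
Assume $\D\le1$, let $W=1-\D$ and let $b\ge0$ be a constant. The functional
$$\cJ_{\D,b}(u):=\frac12\int_\S|\nabla u|^2+2\int_\S|K|e^u-4\int_{\de\S}he^\frac u2-b\int_\S u$$
is bounded from below if and only if $\int_{\de\S}\kappa_+\log\frac1W<+\infty$.
\end{proposition}

\begin{proof}
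Note that $\cJ_{\D,b}(u)=\cJ(u)+4\int_{\de\S}Ww-b\int_\S u$.

Assume first that the integral is finite. We write $u=v_+-v_--2\log k$. By \eqref{S1} and the trace and Poincar\'e inequalities for $v_-$,
$$\int_{\de\S}\kappa\,(u-\overline u)\le\int_{\de\S}\kappa_+v_++C(1+\sqrt S),\qquad\int_\S u\le C(1+\sqrt S).$$
Almost everywhere on $\{\kappa>0\}$ we have $W>0$, and there
$$\kappa v_+\le2\kappa\left(\log\frac{Ww}\kappa\right)_++2\kappa\left(\log\frac\kappa W\right)_+\le2Ww+2\kappa\left(\log\frac\kappa W\right)_+.$$
The last term is integrable by assumption. Hence \eqref{S2} gives $\cJ_{\D,b}(u)\ge S-C(1+\sqrt S)$, which is bounded from below.

Assume now that the integral is infinite. For $0<s\le1$ let
$$\vfi:=s+W+\kappa_-^2,\qquad u_s:=-2\log(k\tau_\vfi),$$
with $\tau_\vfi=d+\chi(y)\vfi(x)$ as in Section 2. Then $w=1/\tau_\vfi$, and $\vfi'^2\le C\vfi$ by \eqref{glaeser} applied to $W$. Near $\de\S$ we have $|X|=1$ and
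$$|Y|\le C+\frac{C|\vfi'|}{y+\vfi},$$
while away from $\de\S$ the functions $w$ and $Y$ are bounded. Therefore
$$S\le C+C\int_{\de\S}\frac{\vfi'^2}\vfi\le C.$$
The quantities $\int_\S|u_s|$ and $\int_{\de\S}Ww$ are also bounded uniformly in $s$. By \eqref{S2},
\begin{align*}
\cJ_{\D,b}(u_s)&=-4\int_{\de\S}\kappa\log\frac1\vfi+O(1)\\
&\le-4\int_{\de\S}\kappa_+\log\frac1{s+W}+4\int_{\de\S}\kappa_-\log\frac1{\kappa_-^2}+C.
\end{align*}
The second integral is finite, and the first tends to $+\infty$ as $s\to0$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Part (3) is Proposition \ref{prop:szego} with $b=-2K_g$ and $\kappa=\lambda$. For the other two parts we divide $h$ by $\D_M$ and assume $\D_M=1$. Minimizing over additive constants, we find
\begin{equation}\label{const}
\inf_{c\in\R}\cJ_{\D,0}(u+c)=\frac12\int_\S|\nabla u|^2-2\,\frac{\left(\int_{\de\S}he^\frac u2\right)_+^2}{\int_\S|K|e^u}.
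\end{equation}
By \eqref{S2}, $\cJ(u+c)\ge-2\int_{\de\S}\kappa(u-\overline u)-C$ for all $c$. Part (1) follows from \eqref{const} with $k$ in place of $h$, because $|h|\le k$.

By \eqref{const} again, \eqref{trace} holds with $\varepsilon=0$ if and only if both $\cJ_{\D,0}$ and $\cJ_{-\D,0}$ are bounded from below. By Proposition \ref{prop:szego}, this happens if and only if both integrals $\int_{\de\S}\kappa_+\log\frac1{1\mp\D}$ are finite. That is the condition in (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bls} L. Battaglia and R. L\'opez-Soriano, \emph{A mean field problem approach for the double curvature prescription problem}, arXiv:2309.07735.

\bibitem{cs} X. Cai and A. Shouman, \emph{Classification of solutions to the Liouville equation with a nonlinear Neumann boundary condition and applications to sharp inequalities}, arXiv:2609.18762.

\bibitem{cherrier} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. 57 (1984), 154--206.

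\bibitem{cmr} S. Cruz-Bl\'azquez, A. Malchiodi and D. Ruiz, \emph{Conformal metrics with prescribed scalar and mean curvature}, J. Reine Angew. Math. 789 (2022), 211--251; arXiv:2105.04185.

\bibitem{cr} S. Cruz-Bl\'azquez and D. Ruiz, \emph{Prescribing Gaussian and geodesic curvature on disks}, Adv. Nonlinear Stud. 18 (2018), 453--468.

\bibitem{demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{escobar} J. F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. 35 (1992), 21--84.

\bibitem{jlmr} A. Jevnikar, R. L\'opez-Soriano, M. Medina and D. Ruiz, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Anal. PDE 15 (2022); arXiv:2004.14680.

\bibitem{lsmr} R. L\'opez-Soriano, A. Malchiodi and D. Ruiz, \emph{Conformal metrics with prescribed Gaussian and geodesic curvatures}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022), 1289--1328; numbering as in arXiv:1806.11533.

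\bibitem{lrr1} R. L\'opez-Soriano, F. J. Reyes-S\'anchez and D. Ruiz, \emph{Prescribing curvatures in the disk via conformal changes of the metric: the case of negative Gaussian curvature}, arXiv:2401.09153.

\bibitem{lrr2} R. L\'opez-Soriano, F. J. Reyes-S\'anchez and D. Ruiz, \emph{Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature}, arXiv:2602.15471.

\bibitem{msy} J. Maldacena, D. Stanford and Z. Yang, \emph{Conformal symmetry and its breaking in two-dimensional nearly anti-de Sitter space}, Prog. Theor. Exp. Phys. (2016), 12C104.

\bibitem{melin} A. Melin, \emph{Lower bounds for pseudo-differential operators}, Ark. Mat. 9 (1971), 117--140.

\bibitem{ruiz} D. Ruiz, \emph{Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, arXiv:2108.12815.

\bibitem{rupflin} M. Rupflin, \emph{Hyperbolic metrics on surfaces with boundary}, arXiv:1807.04464.

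\bibitem{struwe} M. Struwe, \emph{Variational methods}, 4th ed., Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
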